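\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,float,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\at}[1]{\langle #1\rangle}

\title{A normal form for irreducible subgroups of classical Levi factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Litterick and Thomas finished the classification of the connected completely reducible subgroups of exceptional algebraic groups by listing the irreducible connected subgroups of each classical simple factor of a Levi subgroup. Their proof descends through chains of maximal subgroups. We give a short direct proof, in all characteristics, which needs no information about maximal subgroups. Steinberg's tensor product theorem puts the action on the natural module into a normal form, from which the conjugacy classes can be read off. The classification then fits into three small tables. It includes some subgroups of $A_7$ which are absent from the original list.
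\end{abstract}

\maketitle

\section{Introduction}

The reductive subgroups of exceptional algebraic groups have been studied since the work of Dynkin in characteristic zero. In positive characteristic the subject is organised around a notion due to Serre; see \cite{LST} for a survey. A closed subgroup $X$ of a connected reductive group $G$ is \emph{$G$-completely reducible} ($G$-cr) if every parabolic subgroup containing $X$ has a Levi factor containing $X$. It is \emph{$G$-irreducible} if the only parabolic subgroup containing it is $G$.

A subgroup is $G$-cr exactly when it is irreducible in some Levi subgroup \cite[Corollary 3.5]{BMR}. To list the connected $G$-cr subgroups of an exceptional group, one therefore needs the irreducible connected subgroups of each simple factor $L_0$ of a Levi subgroup. Thomas \cite{Tho} found these for exceptional $L_0$, and Litterick and Thomas \cite[Theorem 1.1]{LT} found them for classical $L_0$.

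We give a new proof of the latter theorem. The embeddings are specified by \emph{words}: sums of tensor products of twisted small modules, normalised by four rules given in Section~\ref{sec:words}.

\begin{theorem}\label{thm:main}
Let $X$ be a connected $G$-cr subgroup of an exceptional simple algebraic group $G$, over an algebraically closed field of any characteristic. Let $L$ be a Levi subgroup of $G$ which is minimal subject to containing $X$, and let $L_0$ be a classical simple factor of $L$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The image of $X$ in $L_0$ is given by exactly one word whose shape is listed against $L_0$ in Table~\ref{tab:shapes}.
\item Every such word gives an $L_0$-irreducible connected subgroup.
\item Each word gives one $L_0$-conjugacy class, unless $L_0$ has type $D_n$ and the word satisfies none of the three conditions of Proposition~\ref{prop:split}. In that case it gives two classes, interchanged by a graph automorphism.
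\end{enumerate}
\end{theorem}

\begin{remark}
The theorem in \cite{LT} refers to tables constructed as the list of all irreducible connected subgroups of each $L_0$. Our tables describe that set in closed form and take their place. They also give the classes in $D_7$ itself, where \cite{LT} works up to automorphisms. Section~\ref{sec:compare} explains how to pass between the two descriptions, and records an omission in type $A_7$. The tables of \cite{LT} also display inclusions between subgroups. These are not part of the theorem and we do not tabulate them, but Proposition~\ref{prop:incl} gives a criterion for inclusion.
\end{remark}

The proof in \cite{LT} starts from the maximal connected subgroups of the classical groups and of $G_2$. It passes repeatedly to maximal subgroups, testing each group found for irreducibility and comparing it with those found earlier. This produces several hundred families, and the details are printed for $A_3$ only. The proof below has no recursion and no repeats to remove, and it treats all $L_0$ together. The only tabulated input is the list of restricted modules of dimension at most $14$, taken from L\"ubeck's paper \cite{Lub}, which \cite{LT} also uses.

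Classifying subgroups of classical groups by their natural modules is an old idea, going back to Malcev \cite{Mal} in characteristic zero. Thomas \cite{Tho} remarks that in any characteristic a lemma of Liebeck and Testerman \cite[Lemma 2.2]{LiT} reduces the problem to representation theory. Lemmas~\ref{lem:sum} and~\ref{lem:lift} below reprove that criterion, in the two-way form of \cite[Proposition 3.1]{LT} and by much the same arguments. Litterick and Thomas also use the natural module to detect repeats, and normalisers to decide when a class splits in $D_n$. What we add is the normal form, which makes the descent unnecessary, and an explicit rule for the splitting.

\section{Notation}

The field $K$ is algebraically closed of characteristic $p$, with $p=\infty$ in characteristic zero. Subgroups are closed, modules are rational, and semisimple groups are connected. Highest weights are written in Bourbaki's labelling.

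The type of $L_0$ is one of $A_1,\dots,A_7$, $C_2$, $C_3$, $B_3$, $D_4,\dots,D_7$. An isogeny induces a bijection on connected subgroups which respects inclusion, conjugacy and parabolic subgroups. So we take $L_0$ to be $\SL(V)$, $\Sp(V)$ or $\SO(V)=\OO(V)^\circ$, and when $p=2$ we replace $B_3$ by $C_3$. We write $I(V)$ for $\GL(V)$, $\Sp(V)$ or $\OO(V)$ respectively. Outside type $D_n$, the group $I(V)$ is generated by $L_0$ and scalars.

A module is \emph{symplectic} if it has an invariant non-degenerate alternating form $b$. It is \emph{orthogonal} if it has an invariant quadratic form $Q$ whose polarisation $b$ is non-degenerate. A subspace is \emph{singular} if the form in question ($b$ or $Q$ respectively) vanishes on it. An irreducible module has \emph{kind} $+$ if it is orthogonal, kind $-$ if it is symplectic but not orthogonal, and kind $\circ$ if it is not self-dual.

For a simply connected simple group, $F$ denotes the standard Frobenius endomorphism, except that for $B_2$ and $F_4$ with $p=2$, and $G_2$ with $p=3$, it denotes the special endomorphism whose square is the Frobenius map. The twist of a module $E$ by $F^r$ is $E^{[r]}$. If $p=\infty$, only $r=0$ is allowed.

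\subsection{Words}\label{sec:words}

An \emph{atom} is one of the modules in Table~\ref{tab:atoms}. Each is a module for a simply connected simple group, which we call its group. A \emph{block} is a formal tensor product of atoms, the empty product being the trivial module. A \emph{shape} is a formal sum of blocks.

A \emph{word} is obtained from a shape by labelling each atom with a letter $a,b,\dots$ and a twist $r\ge0$, so that:
\begin{enumerate}[label=(W\arabic*)]
\item atoms with the same letter have the same group;
\item within a block, atoms with the same letter have different twists;
\item no two labelled blocks are the same;
\item each letter used occurs somewhere with twist $0$.
\end{enumerate}
The order of the blocks, the order of the atoms in a block, and the names of the letters are immaterial.

Given a word $w$, let $H_w$ be the direct product of one simple group for each letter. Then $w$ describes an $H_w$-module $M_w$, in which each atom is acted on by the factor named by its letter, with the stated twist. For example, if $r>0$ then
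\[
\at2_a\otimes\at2_a^{[r]}\;+\;\at2_a^{[s]}\otimes\at2_b
\]
is a word describing an $8$-dimensional module for $A_1A_1$. Thus a word specifies a diagonal subgroup of the product of the groups of its atoms.

For the shapes in Table~\ref{tab:shapes}, the subgroup $X_w\le L_0$ given by $w$ is the image of $H_w$ acting on $V=M_w$. The exceptions are the shapes marked \emph{lifted}, which occur for $L_0=D_n$ and $p=2$. There $H_w$ has image in $\Sp_{2n-2}$, and $X_w$ is the corresponding subgroup of $B_{n-1}<D_n$. Proposition~\ref{prop:linear} makes this precise.

\section{Preliminaries}

\subsection{Identifying $L_0$-irreducible subgroups}

A subgroup of $\SL(V)$ is irreducible if and only if it acts irreducibly on $V$. A subgroup of $\Sp(V)$ or $\SO(V)$ is irreducible if and only if it stabilises no non-zero singular subspace \cite[Proposition 12.13]{MT}. When $p=2$, we shall often use that an invariant quadratic form with zero polarisation is the square of an invariant linear form.

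\begin{lemma}\label{lem:sum}
Let $M$ be a symplectic or orthogonal module for a group $H$. If $p=2$ and the form is quadratic, assume that $M^H=0$. Then $M$ has no non-zero singular submodule if and only if it is an orthogonal sum of pairwise non-isomorphic irreducible submodules. In that case the form is unique up to $H$-automorphisms of $M$.
\end{lemma}

\begin{proof}
In such a sum every submodule is a partial sum, and so is non-degenerate.

Conversely, suppose there is no non-zero singular submodule, and let $U$ be an irreducible submodule. If $b$ vanished on $U$ then $U$ would be singular. (For a quadratic form with $p=2$, this holds because $U$ is non-trivial and so has no non-zero invariant linear form.) Hence every irreducible submodule is non-degenerate, and splitting them off in turn gives $M=M_1\perp\dots\perp M_k$. Suppose $M_i\cong M_j$ with $i\ne j$. By Schur's lemma we can scale an isomorphism so that it multiplies $b$ by $-1$. Its graph is an irreducible submodule on which $b$ vanishes, a contradiction.

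The $M_i$ are self-dual and non-isomorphic, so they are mutually perpendicular for any second invariant form. By Schur's lemma, rescaling each $M_i$ makes the two bilinear forms equal. In the quadratic case with $p=2$, the two quadratic forms then agree too, since no $M_i$ is trivial.
\end{proof}

Now let $p=2$ and $L_0=\SO(V)$, of type $D_n$. This group is transitive on non-singular lines. Fix a non-singular vector $v$, with stabiliser $S\le L_0$, and let $\overline V=v^\perp/Kv$, a symplectic space. It is standard that $S$ has type $B_{n-1}$ and that the natural map $\pi\colon S\to\Sp(\overline V)$ is a bijective isogeny (cf.\ \cite[Chapter 11]{Tay}).

\begin{lemma}\label{lem:lift}
A connected subgroup $X\le S$ is $L_0$-irreducible if and only if $\pi(X)$ is $\Sp(\overline V)$-irreducible and preserves no quadratic form on $\overline V$ with polarisation $b$.
\end{lemma}

\begin{proof}
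If $U/Kv$ is a non-zero singular submodule of $\overline V$, then $Q|_U$ is the square of a linear form, whose kernel is a non-zero singular submodule of $V$. If $q$ is an invariant quadratic form on $\overline V$ with polarisation $b$, then $Q-q=\ell^2$ on $v^\perp$, with $\ell(v)\ne0$. So $\ker\ell$ is a non-degenerate submodule of codimension $2$ in $V$. The plane perpendicular to it has exactly two singular lines, and the connected group $X$ fixes each of them.

Conversely, let $U$ be a non-zero singular submodule of $V$, and suppose $\pi(X)$ is irreducible. Then $U\cap v^\perp$ embeds in $\overline V$ as a singular submodule, so it is zero. Thus $U$ is a line outside $v^\perp$. The submodule $(U+Kv)^\perp$ maps isomorphically onto $\overline V$, and carries $Q$ to an invariant quadratic form with polarisation $b$.
\end{proof}

Call a module $M$ \emph{admissible} for $L_0$ if it is a direct sum of pairwise non-isomorphic irreducible modules and one of the following holds:
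\begin{enumerate}[label=(\Alph*)]
\item $L_0=\SL(V)$, $\dim M=\dim V$, and there is one summand;
\item $L_0=\Sp(V)$, $\dim M=\dim V$, and all summands are symplectic;
\item $L_0=\SO(V)$, $\dim M=\dim V$, and all summands are orthogonal;
\item $L_0=\SO(V)$, $p=2$, $\dim M=\dim V-2$, and the summands are all symplectic but not all orthogonal.
\end{enumerate}

\begin{proposition}\label{prop:linear}
The $I(V)$-classes of irreducible connected subgroups $X\le L_0$ correspond bijectively to the $\GL(M)$-classes of semisimple subgroups $Y\le\GL(M)$ for which $M$ is admissible. Here $(Y,M)=(X,V)$ in cases {\normalfont(A)--(C)}, and $(Y,M)=(\pi(X),\overline V)$ in case {\normalfont(D)}.
\end{proposition}

\begin{proof}
Let $X$ be irreducible. Suppose that $p=2$, $L_0=\SO(V)$ and $V^X\neq0$. Then $V^X$ contains no singular line, so it is a non-singular line, which we may take to be $Kv$. Lemmas~\ref{lem:sum} and~\ref{lem:lift} now give (D): if all summands of $\overline V$ were orthogonal, their quadratic forms could be scaled and added to give one with polarisation $b$. In the remaining cases we have (A), or else (B) or (C) by Lemma~\ref{lem:sum}.

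The group $Y$ is reductive, having a faithful semisimple module. Its connected centre acts on each summand by a character. This character is trivial, since either the summand is self-dual or we are in case (A). So $Y$ is semisimple.

Conversely, take an admissible pair $(Y,M)$. Case (A) is clear. Otherwise give $M$ the orthogonal sum of invariant forms on its summands, and identify it isometrically with $V$ or $\overline V$. The two lemmas show that $Y$ or $\pi^{-1}(Y)$ respectively is $L_0$-irreducible.

By the uniqueness of the form in Lemma~\ref{lem:sum}, two such groups $Y$ which are conjugate in $\GL(M)$ are conjugate by an isometry of $M$. In case (D), such an isometry lifts to $S$. In the other direction, an element of $\OO(V)$ conjugating one subgroup of case (D) to another preserves their common fixed line $Kv$, and so acts on $\overline V$. Hence the classes correspond.
\end{proof}

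\subsection{Modules of small dimension}

Call a group \emph{standard} if it is a direct product of simply connected simple groups, with no factor $B_n$ $(n\ge3)$ when $p=2$. A semisimple group $Y$ has a \emph{standard cover} $\widehat Y\to Y$: take the simply connected cover, and if $p=2$ cover each factor $B_n$ $(n\ge3)$ by the special isogeny $C_n\to B_n$. We use the following three results.

\begin{enumerate}[label=(R\arabic*)]
\item \emph{The isogeny theorem} \cite{St2}. An isogeny $H\to Y$ with $H$ standard is the composite of a power of $F$ on each simple factor of $H$, an isomorphism $H\to\widehat Y$, and the standard cover. The automorphisms of a standard group are generated by inner automorphisms, graph automorphisms of the factors, and permutations of isomorphic factors.

\item \emph{Steinberg's tensor product theorem} \cite[II.3.17]{Jan}. The irreducible modules for a standard group are the tensor products of Frobenius twists of non-trivial restricted irreducible modules for its simple factors, in which no factor is used twice with the same twist. The expression is unique. In particular, the product is self-dual if and only if each term is.

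\item \emph{Small restricted modules} \cite[Theorem 4.4 and Appendix A]{Lub}. For a simple standard group of rank at most $7$, take a non-trivial restricted irreducible module which has dimension at most $8$, or is self-dual of dimension at most $14$. Up to a graph automorphism, it is an atom, or $\Sp_4^{[1]}$ with $p=2$, or $G_2\at7^{[1]}$ with $p=3$. (Type $A_1$ is elementary, and the list for $p=\infty$ is the list for large $p$.)
\end{enumerate}

The facts about forms in the next lemma are well known; see \cite[Section 2]{Kor}.

\begin{lemma}\label{lem:blocks}
The atoms have the kinds stated in Table~\ref{tab:atoms}. Table~\ref{tab:blocks} contains all non-trivial blocks of dimension at most $8$, all blocks of kind $+$ and dimension at most $14$, and for $p=2$ all blocks of kind $-$ and dimension at most $12$. Any labelling of one of these blocks subject to {\normalfont(W1)} and {\normalfont(W2)} gives an irreducible module of the stated kind, and this module determines the labelled block.
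\end{lemma}

\begin{proof}
Let $p\ne2$. A self-dual irreducible module of highest weight $\lambda$ has kind $+$ or $-$ according as $\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$ is even or odd \cite[Lemma 79]{St1}. This gives Table~\ref{tab:atoms}. The signs multiply under tensor products.

Let $p=2$. Every non-trivial self-dual irreducible module is symplectic, and a tensor product of two symplectic modules is orthogonal \cite[Section 2]{Kor}. So only atoms need attention.
\begin{itemize}
\item The atoms $\at2$ and $\Sp_d$ are not orthogonal, as their groups are transitive on non-zero vectors. Nor is $G_2\at6$, since $\SO_6$ is isogenous to $\SL_4$ and $G_2$ has no non-trivial module of dimension $4$.
\item The atoms $A_2\at8$, $B_3\at8$, $C_3\at{14}$ and $G_2\at{14}$ are reductions of orthogonal modules in characteristic zero. A primitive invariant integral quadratic form reduces to a non-zero invariant form. Its polarisation is non-degenerate, as the module is irreducible and non-trivial.
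\item The atom $A_3\at{14}$ is $\mathfrak{sl}_4$ modulo scalars. The quadratic coefficient $e_2$ of the characteristic polynomial descends to it, since $e_2(x+tI)=e_2(x)+3t\operatorname{tr}x+6t^2=e_2(x)$.
\end{itemize}

A block with several atoms comes from one of the factorisations
\[
2\cdot2,\quad 2\cdot3,\quad 2\cdot4,\quad 2\cdot2\cdot2,\quad 3\cdot3,\quad 2\cdot6,\quad 2\cdot2\cdot3,\quad 2\cdot5,\quad 3\cdot4,\quad 2\cdot7.
\]
The last three give self-dual blocks only when $p\ne2$, and these have kind $-$. The others give the products in Table~\ref{tab:blocks}. Each of these has at most one atom whose group is not $A_1$, so the last assertion follows from (R2) and the rules above.
\end{proof}

\section{Proof of the main theorem}

\subsection{Reduction to $L_0$}

We recall why $X$ is $L$-irreducible. Let $P$ be a parabolic subgroup of $G$ with Levi factor $L$, and let $c\colon P\to L$ be the projection. Suppose $X$ lies in a proper parabolic subgroup $P_1$ of $L$, with Levi factor $L_1$. Then $P_1R_u(P)$ is parabolic in $G$ with Levi factor $L_1$, so $X\le uL_1u^{-1}$ for some $u\in P$. Applying $c$ gives $X\le c(u)L_1c(u)^{-1}<L$, contrary to minimality.

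A proper parabolic subgroup of $L_0$ pulls back to a proper parabolic subgroup of $L$, so the image of $X$ in $L_0$ is irreducible. By Proposition~\ref{prop:linear}, parts (i) and (ii) of Theorem~\ref{thm:main} will follow once we match words with admissible pairs $(Y,M)$.

\subsection{The normal form}\label{sec:normal}

Table~\ref{tab:shapes} lists the ways of making up the dimension required in (A)--(D) from blocks of the required kinds, using the trivial block at most once. For $\SO(V)$ with $p\ne2$, these are the partitions of $\dim V$ with no part $2$ and at most one part $1$. For $p=2$, blocks of kind $+$ have even dimension at least $4$, and blocks of kind $-$ have even dimension. The lifted shapes are those of case (D).

\emph{Every word gives a pair.} Let $w$ have one of these shapes. By Lemma~\ref{lem:blocks} and (W3), its blocks are pairwise non-isomorphic irreducible modules of the required kinds. So $M_w$ is admissible. Write $\rho_w\colon H_w\to\GL(M_w)$ for the representation and $Y_w$ for its image.

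\emph{Every pair comes from a word.} Given $(Y,M)$, regard $M$ as a $\widehat Y$-module and name the simple factors of $\widehat Y$ by letters. Factorise each summand by (R2). The tensor factors have dimension at most $8$ in case (A), and otherwise are self-dual of dimension at most $14$. By (R3) they are twisted atoms, up to graph automorphisms.

The only atoms moved by a graph automorphism are $\SL_d$, $A_2\at6$ and $\SO_8$. The letter of such an atom occurs only once, because $3\cdot3>8$ in case (A) and $8+8>14$ otherwise. So the graph automorphism can be absorbed into that factor of $\widehat Y$. We now have a shape from Table~\ref{tab:shapes} with a labelling satisfying (W1)--(W3). Subtracting from the twists of each letter their minimum gives (W4), and does not change the image $Y$.

\emph{The word is unique.} Factorise the isogeny $\rho_w\colon H_w\to Y_w$ as in (R1). If $F^k$ occurs on some simple factor, then all twists of that letter are at least $k$, so $k=0$ by (W4). Thus $\rho_w$ is the standard cover of $Y_w$. Consequently, if $gY_wg^{-1}=Y_{w'}$, there is an isomorphism $\theta\colon H_w\to H_{w'}$ with
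\begin{equation}\label{eq:theta}
\rho_{w'}(\theta(h))=g\rho_w(h)g^{-1}\qquad(h\in H_w).
\end{equation}
By (R1), $\theta$ only renames the letters and applies inner and graph automorphisms. These automorphisms preserve twists and never take an atom to a different atom. So $w=w'$ by Lemma~\ref{lem:blocks}. This proves parts (i) and (ii).

\subsection{Conjugacy in $D_n$}

The subgroups given by a word form one $I(V)$-class. Outside type $D_n$ this is an $L_0$-class, so the following result completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:split}
Let $L_0$ have type $D_n$. The $\OO(V)$-class of $X_w$ is a single $L_0$-class if one of the following holds, and is the union of two $L_0$-classes otherwise:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $w$ is lifted, or has a block of odd dimension;
\item some letter labels exactly one block of the form $\SO_d$ or $A_2\at8$;
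\item some permutation of the letters fixes $w$ and induces an odd permutation of the atoms $\at2$ lying in blocks $\at2\otimes\at2$ and $\at2\otimes\at2\otimes\at3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $g\in\OO(V)$ \emph{odd} if $g-1$ has odd rank. In every characteristic, the odd elements are those outside $\SO(V)$ \cite[Chapter 11]{Tay}. There is one class if the normaliser $N$ of $X_w$ in $\OO(V)$ contains an odd element, and there are two otherwise.

If (a) holds, then $X_w$ is centralised by an odd element: the reflection in $v$, or the map acting as $-1$ on one odd-dimensional block and as $1$ on the rest. Suppose (a) fails. The centraliser of $X_w$ acts by $\pm1$ on each block, so it contains no odd element. By \eqref{eq:theta} and (R1), modulo $X_w$ and its centraliser, $N$ is generated by elements inducing graph automorphisms and elements inducing permutations of the letters which fix $w$. We compute their parities.

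A factor of $H_w$ with a non-trivial graph automorphism occurs only in blocks $\SO_d$, $A_2\at8$, $A_3\at{14}$ and $\at2\otimes\SO_6$. Triality does not preserve $\SO_8$, so there is one involution to consider for each such factor. On these four blocks it is induced, up to an inner automorphism, by the following isometries $g$:
\begin{center}
\begin{tabular}{lcccc}
block & $\SO_d$ & $A_2\at8=\mathfrak{sl}_3$ & $A_3\at{14}=\mathfrak{sl}_4/KI$ & $\at2\otimes\SO_6$\\ \hline
$g$ & reflection & transpose & transpose & $1\otimes{}$reflection\\
rank of $g-1$ & $1$ & $3$ & $6$ & $2$
\end{tabular}
\end{center}
So some graph automorphism is induced by an odd element precisely when (b) holds.

By (W2) and (W3), a permutation of the letters which fixes $w$ determines a permutation of the atoms of $w$. It is induced by the isometry which permutes summands and tensor factors accordingly. Any such symmetry of the shape is a product of interchanges of two equal blocks and interchanges of two equal atoms in a block. For two blocks, $g-1$ has rank equal to the dimension of a block, which is even. For two atoms, the block is $\at2\otimes\at2$, $\at2\otimes\at2\otimes\at3$ or $\at2\otimes\at2\otimes\at2$, and $g-1$ has rank $1$, $3$ or $2$ respectively. On each generator the parity therefore equals that of the permutation in (c), and so the two parities always agree.
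\end{proof}

\section{Tables of subgroups}

To list the irreducible connected subgroups of $L_0$, choose a shape from Table~\ref{tab:shapes}, fill it with blocks from Table~\ref{tab:blocks}, and attach letters and twists subject to (W1)--(W4). The group $L_0$ itself is included.

In Table~\ref{tab:atoms}, the number $d$, or the number in angle brackets, is the dimension. The symbols $\SL_d$, $\Sp_d$ and $\SO_d$ denote natural modules. Note that $\Sp_4$ and $\SO_5$ both have group $B_2$, while $\SL_4$ and $\SO_6$ both have group $A_3$. When $p=2$ the group of $B_3\at8$ is taken to be $C_3$, acting through the special isogeny with highest weight $001$.

\begin{table}[H]
\centering\small
\caption{Atoms.}\label{tab:atoms}
\begin{tabular}{lllc|lllc}
\hline
Atom & Weight & Conditions & Kind & Atom & Weight & Conditions & Kind\\ \hline
$\at d$ (group $A_1$) & $d-1$ & $d$ odd, $3\le d\le p$ & $+$ & $B_2\at{12}$ & $11$ & $p=5$ & $-$\\
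$\at d$ (group $A_1$) & $d-1$ & $d$ even, $2\le d\le p$ & $-$ & $B_2\at{13}$ & $20$ & $p=5$ & $+$\\
$\SL_d$ & & $3\le d\le8$ & $\circ$ & $B_2\at{14}$ & $20$ & $p\ne2,5$ & $+$\\
$\Sp_d$ & & $d\ge4$ even & $-$ & $B_3\at8$ & $001$ & & $+$\\
$\SO_d$ & & $d\ge5$; $d$ even if $p=2$ & $+$ & $C_3\at{13}$ & $010$ & $p=3$ & $+$\\
$A_2\at6$ & $20$ & $p\ne2$ & $\circ$ & $C_3\at{14}$ & $010$ & $p\ne3$ & $+$\\
$A_2\at7$ & $11$ & $p=3$ & $+$ & $C_3\at{14}'$ & $001$ & $p\ne2$ & $-$\\
$A_2\at8$ & $11$ & $p\ne3$ & $+$ & $G_2\at6$ & $10$ & $p=2$ & $-$\\
$A_3\at{14}$ & $101$ & $p=2$ & $+$ & $G_2\at7$ & $10$ & $p\ne2$ & $+$\\
$B_2\at{10}$ & $02$ & $p\ne2$ & $+$ & $G_2\at{14}$ & $01$ & $p\ne3$ & $+$\\ \hline
\end{tabular}
\end{table}

A block in Table~\ref{tab:blocks} is available only in the characteristics where all its atoms exist. Blocks of dimension above $8$ which no shape requires are omitted.

\begin{table}[H]
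\centering\small
\caption{Blocks.}\label{tab:blocks}
\begin{tabular}{rp{0.39\textwidth}p{0.27\textwidth}p{0.21\textwidth}}
\hline
$d$ & Kind $+$ & Kind $-$ & Kind $\circ$\\ \hline
1 & trivial $(p\ne2)$ & & \\
2 & & $\at2$ & \\
3 & $\at3$ & & $\SL_3$\\
4 & $\at2\otimes\at2$ & $\at4$, $\Sp_4$ & $\SL_4$\\
5 & $\at5$, $\SO_5$ & & $\SL_5$\\
6 & $\SO_6$ & $\at6$, $\Sp_6$, $G_2\at6$, $\at2\otimes\at3$ & $\SL_6$, $A_2\at6$, $\at2\otimes\SL_3$\\
7 & $\at7$, $\SO_7$, $A_2\at7$, $G_2\at7$ & & $\SL_7$\\
8 & $\SO_8$, $A_2\at8$, $B_3\at8$, $\at2\otimes\at4$, $\at2\otimes\Sp_4$,\newline $\at2\otimes\at2\otimes\at2$ $(p=2)$ & $\at8$, $\Sp_8$,\newline $\at2\otimes\at2\otimes\at2$ $(p\ne2)$ & $\SL_8$, $\at2\otimes\SL_4$\\
9 & $\at9$, $\SO_9$, $\at3\otimes\at3$ & & \\
10 & $\SO_{10}$, $B_2\at{10}$ & $\Sp_{10}$ & \\
11 & $\at{11}$, $\SO_{11}$ & & \\
12 & $\SO_{12}$, $\at2\otimes\at6$, $\at2\otimes\Sp_6$, $\at2\otimes G_2\at6$,\newline $\at2\otimes\at2\otimes\at3$, $\at2\otimes\SO_6$ $(p=2)$ & $\Sp_{12}$ & \\
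13 & $\at{13}$, $\SO_{13}$, $B_2\at{13}$, $C_3\at{13}$ & & \\
14 & $\SO_{14}$, $A_3\at{14}$, $B_2\at{14}$, $C_3\at{14}$, $G_2\at{14}$ & & \\ \hline
\end{tabular}
\end{table}

In Table~\ref{tab:shapes}, a number $d$ stands for any block of kind $+$ and dimension $d$. The symbol $\Sigma_m$ stands for any sum of blocks of kind $-$ with total dimension $m$.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Shapes of the irreducible connected subgroups of $L_0$.}\label{tab:shapes}
\begin{tabular}{lp{0.47\textwidth}p{0.38\textwidth}}
\hline
$L_0$ & $p\ne2$ & $p=2$\\ \hline
$A_n$ & any one block of dimension $n+1$ & any one block of dimension $n+1$\\
$C_2$ & $\Sigma_4$ & $\Sigma_4$, $4$\\
$C_3$ & $\Sigma_6$ & $\Sigma_6$, $4{+}\Sigma_2$, $6$\\
$B_3$ & $7$, $4{+}3$, $6{+}1$, $3{+}3{+}1$ & as for $C_3$\\ \hline
$D_4$ & $8$, $5{+}3$, $4{+}4$;\newline $7{+}1$, $4{+}3{+}1$
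 & $8$, $4{+}4$;\newline lifted: $\Sigma_6$, $4{+}\Sigma_2$\\ \hline
$D_5$ & $10$, $7{+}3$, $6{+}4$, $5{+}5$, $4{+}3{+}3$;\newline $9{+}1$, $6{+}3{+}1$, $5{+}4{+}1$, $3{+}3{+}3{+}1$
 & $10$, $6{+}4$;\newline lifted: $\Sigma_8$, $4{+}\Sigma_4$, $6{+}\Sigma_2$\\ \hline
$D_6$ & $12$, $9{+}3$, $8{+}4$, $7{+}5$, $6{+}6$, $6{+}3{+}3$, $5{+}4{+}3$, $4{+}4{+}4$, $3{+}3{+}3{+}3$;\newline $11{+}1$, $8{+}3{+}1$, $7{+}4{+}1$, $6{+}5{+}1$, $5{+}3{+}3{+}1$, $4{+}4{+}3{+}1$
 & $12$, $8{+}4$, $6{+}6$, $4{+}4{+}4$;\newline lifted: $\Sigma_{10}$, $4{+}\Sigma_6$, $6{+}\Sigma_4$, $8{+}\Sigma_2$, $4{+}4{+}\Sigma_2$\\ \hline
$D_7$ & $14$, $11{+}3$, $10{+}4$, $9{+}5$, $8{+}6$, $7{+}7$, $8{+}3{+}3$, $7{+}4{+}3$, $6{+}5{+}3$, $6{+}4{+}4$, $5{+}5{+}4$, $5{+}3{+}3{+}3$, $4{+}4{+}3{+}3$;\newline $13{+}1$, $10{+}3{+}1$, $9{+}4{+}1$, $8{+}5{+}1$, $7{+}6{+}1$, $7{+}3{+}3{+}1$, $6{+}4{+}3{+}1$, $5{+}5{+}3{+}1$, $5{+}4{+}4{+}1$, $4{+}3{+}3{+}3{+}1$
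 & $14$, $10{+}4$, $8{+}6$, $6{+}4{+}4$;\newline lifted: $\Sigma_{12}$, $4{+}\Sigma_8$, $6{+}\Sigma_6$, $8{+}\Sigma_4$, $4{+}4{+}\Sigma_4$, $10{+}\Sigma_2$, $6{+}4{+}\Sigma_2$\\ \hline
\end{tabular}
\end{table}

\section{Applying the main theorem}

Nothing in this section is needed for the proof above.

\subsection{Comparison with the earlier tables}\label{sec:compare}

Each entry in the tables of \cite{LT} specifies an action on $V$, and its word is read off from the composition factors. We illustrate with $D_5$. Against each shape we give the identification numbers in \cite{LT} of the words whose letters are all different. The remaining entries of that table are diagonal subgroups of these.
\begin{center}\small
\begin{tabular}{ll|ll|ll}
\hline
\multicolumn{4}{c|}{$p\ne2$} & \multicolumn{2}{c}{$p=2$}\\ \hline
$10$ & \#0, 5, 6 & $9{+}1$ & \#4, 39, 40 & $10$ & \#0\\
$7{+}3$ & \#3, 35, 36, 37 & $6{+}3{+}1$ & \#9 with $r=0$ & $6{+}4$ & \#1\\
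$6{+}4$ & \#1 & $5{+}4{+}1$ & \#7, 10 & $\Sigma_8$ & \#2, 3, 4, 24, 29, 35\\
$5{+}5$ & \#2, 23, 27 & $3{+}3{+}3{+}1$ & \#15 with $r=0$ & $4{+}\Sigma_4$ & \#7, 8\\
$4{+}3{+}3$ & \#8 & & & $6{+}\Sigma_2$ & \#9 with $r=0$\\ \hline
\end{tabular}
\end{center}
Here \#5 and \#6 are the two classes of $B_2\at{10}$ given by Proposition~\ref{prop:split}.

The main difference from \cite{LT} is rule (W2). A diagonal subgroup which breaks it is filed under the shape given by its actual composition factors, as with \#9 and \#15 above. This keeps the conditions on twists uniform. For instance, when $p<\infty$, the words with one letter and shape $4+4+4$ in $D_6$ are the sets of three distinct two-element subsets of $\mathbb Z_{\ge0}$ whose union contains $0$. Each gives two classes of subgroups $A_1$.

\begin{remark}
For $p\ge5$, the words
\[
\at2_a\otimes\at4_b\qquad\text{and}\qquad \at2_a^{[r]}\otimes\at4_a^{[s]}\quad(rs=0,\ r\ne s)
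\]
give irreducible subgroups of the Levi factor $A_7$ of $E_8$. They lie in the subgroup $A_1B_2=A_7(\#9)$ of \cite{LT}, but do not appear in the table for $A_7$ in the arXiv version of that paper. They must be added for the theorem there to hold as stated. We have not checked every row of the earlier tables, and our proof does not depend on them.
\end{remark}

\subsection{Inclusions}

Inclusions between the subgroups are also determined by composition factors.

\begin{proposition}\label{prop:incl}
Let $X$ and $X'$ be connected subgroups of $L_0$, with $X$ irreducible. Then $X$ is $I(V)$-conjugate to a subgroup of $X'$ if and only if there are a standard group $H$, an isogeny $H\to X$ and a homomorphism $H\to X'$ such that the two actions of $H$ on $V$ have the same composition factors.
\end{proposition}

\begin{proof}
For necessity take $H=\widehat X$. For sufficiency let $Z$ be the image of $H$ in $X'$. We claim that $Z$ is irreducible. This is clear for $\SL(V)$. Otherwise, suppose $U$ is an irreducible singular $Z$-submodule. All composition factors are self-dual, so $U\cong U^*\cong V/U^\perp$ occurs twice. Hence $X$ is in case (D) and $U$ is trivial. The orthogonal module $U^\perp/U$ has no trivial or repeated factor, so by the same reasoning it has no non-zero singular submodule. By Lemma~\ref{lem:sum} all its factors are orthogonal, contradicting (D).

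The admissible modules attached to $X$ and $Z$ are now semisimple $H$-modules with the same composition factors. They are therefore isomorphic, and $X$ is conjugate to $Z$ by Proposition~\ref{prop:linear}.
\end{proof}

\end{document}
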